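\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\SE}{\mathcal{SE}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Isometric amalgamation on one tree]{Zippin's theorem and isometric amalgamation on one tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurka showed that the members of an analytic set of Banach spaces with a separable dual embed isometrically into one space with a shrinking monotone basis, which can be taken reflexive if they all are. We give a short direct proof that uses neither Zippin's theorem nor any earlier amalgamation theorem.
\end{abstract}
\maketitle

Following S.~A.~Argyros and P.~Dodos \cite{argyrosdodos}, one says that a class of separable Banach spaces is \emph{strongly bounded} when each of its analytic subsets has an isomorphically universal space within the class. They established this property for reflexive spaces with a basis and for spaces with a shrinking basis.

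By a theorem of M.~Zippin \cite{zippin}, these two classes contain isomorphic copies of all separable reflexive spaces and of all spaces with a separable dual, respectively. Other proofs are due to N.~Ghoussoub, B.~Maurey and W.~Schachermayer \cite{gms} and to Th.~Schlumprecht \cite{schlumprecht}. B.~Bossard \cite{bossard1} made the construction of \cite{gms} depend measurably on the space, and with this tool P.~Dodos and V.~Ferenczi \cite{dodosferenczi} proved strong boundedness without assuming a basis.

The isometric theory, asked for by G.~Godefroy, was developed by O.~Kurka, first for spaces with a monotone basis \cite{kurka1} and then in general \cite{kurka2}. The purpose of this note is to give a simpler proof of the main result of \cite{kurka2}.

\begin{theorem}[Kurka] \label{thmmain}
Suppose that $\mathcal{C}$ is an analytic set of Banach spaces.

{\rm (1)} If all members of $\mathcal{C}$ have a separable dual, then they all embed isometrically into one Banach space $E$ with a shrinking monotone basis.

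{\rm (2)} If all members of $\mathcal{C}$ are separable and reflexive, then they all embed isometrically into one reflexive Banach space $E$ with a monotone basis.
\end{theorem}

Two applications, also from \cite{kurka2}, sharpen isomorphic results of \cite{dodosferenczi} and of E.~Odell and Th.~Schlumprecht \cite{odschl}.

\begin{corollary} \label{corszlenk}
Given $\xi < \omega_{1}$, the separable spaces whose Szlenk index is at most $\xi$ embed isometrically into one space with a separable dual.
\end{corollary}

\begin{corollary} \label{corsuprefl}
The separable super-reflexive spaces embed isometrically into one separable reflexive space.
\end{corollary}

The proof of Theorem~\ref{thmmain} in \cite{kurka2} rests on two substantial results. The first is the parametrized Zippin theorem (\cite{bossard1}, \cite[Chapter~5]{dodostopics}), which builds a basis and an interpolation space for each member of $\mathcal{C}$. The second is the amalgamation theorem of \cite{kurka1}. There each space is enlarged once more, so that the initial segments of the bases come from a countable family and can be glued exactly along a tree; the reflexive case then needs a second interpolation.

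We place all members of $\mathcal{C}$ directly in one space $C(K)$, where $K$ is a fixed compact tree, and interpolate once, using the natural basis of $C(K)$. The embeddings are isometric simply because they are given by point evaluations. Spaces placed on nearby branches need to agree only approximately, so no space has to be enlarged or renormed beforehand. We also do without coanalytic ranks and separation theorems.

Several ingredients are borrowed. Selecting points by means of transfinite slicings, and interpolating the convex hull of the partial sums of a ball, are ideas from \cite{gms}; measurable selections of this kind appear in \cite{bossard1, dodosdual, dodostopics}. The way we exclude ill-founded slicings is modelled on the standard treatment of derivatives \cite[Section~34]{kechris}. Coding an analytic class by branches comes from \cite{argyrosdodos}, and our checks of the shrinking property and of weak compactness resemble those in \cite{kurka1}. That interpolation preserves the relevant isometries was observed in \cite[Lemma~4]{kurka2}. All of this is proved below in the form we need.

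We now fix the notation. Scalars are real and $\N = \{1, 2, \dots\}$. A basis is \emph{monotone} if its partial sum operators $P_{i}$ are contractions, and \emph{shrinking} if $\Vert z^{*} - z^{*}P_{i} \Vert \to 0$ for each functional $z^{*}$. For sequences, $|s|$ is the length, $s|n$ is the initial segment of length $n$, and $s \subset t$ means that $t$ extends $s$. We put $\Delta = 2^{\N}$, $S = 2^{<\N}$ and $[s] = \{\gamma \in \Delta : s \subset \gamma\}$ for $s \in S$. The oscillation of a function $x$ on a set $F$ is $\osc(x, F)$. The empty set has oscillation and diameter $0$.

The closed subsets of a Polish space $M$ form a standard Borel space $\mathcal{F}(M)$, whose \emph{Effros-Borel} $\sigma$-algebra is generated by the conditions ``$F$ meets $U$'' with $U$ open. For compact $M$, this is the Borel $\sigma$-algebra of the Hausdorff metric, with $\emptyset$ isolated. Sets of separable Banach spaces are understood as subsets of the Borel set $\SE \subset \mathcal{F}(C(\Delta))$ of closed linear subspaces. \emph{Analytic} sets are the Borel images of Polish spaces. They include the Borel sets and are stable under Borel images, finite products and finite intersections, and a non-empty analytic subset of a Polish space is a continuous image of a Polish space \cite[Section~14]{kechris}. The Kuratowski--Ryll-Nardzewski theorem \cite[(12.13)]{kechris} gives Borel maps $x_{n} : \SE \to C(\Delta)$ such that the points $x_{n}(X)$ form a dense subset of $X$. After division by $\max\{1, \Vert x_{n}(X) \Vert\}$, they form a dense subset of $B_{X}$.

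Let $W$ be a closed convex symmetric subset of the unit ball of a Banach space $Z$, and let $\Vert \cdot \Vert_{n}$ be the equivalent norm on $Z$ whose unit ball is the closure of $2^{n}W + 2^{-n}B_{Z}$. The \emph{interpolation space} of $(Z, W)$ is
$$ E = \Big\{ y \in Z : \Vert y \Vert_{E}^{2} = \sum_{n=1}^{\infty} \Vert y \Vert_{n}^{2} < \infty \Big\}. $$
By the classical result of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma~1]{dfjp}, $E$ is a Banach space, and it is reflexive if $W$ is weakly compact.

Finally, let $\Pi = \prod_{s \in S} [s]$ be the compact space of all maps $p : S \to \Delta$ with $p(s) \in [s]$ for every $s$. Each $X \in \SE$ defines a lower semicontinuous pseudometric
$$ d_{X}(\gamma, \delta) = \sup_{x \in B_{X}} |x(\gamma) - x(\delta)|, \quad \gamma, \delta \in \Delta, $$
which is separable if $X^{*}$ is. We call $p \in \Pi$ \emph{adapted to $X$} if
$$ \lim_{n \to \infty} d_{X}\big(p(\gamma|n), \gamma\big) = 0 \quad \textrm{for every } \gamma \in \Delta. $$

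We need two lemmas. The first one supplies adapted maps.

\begin{lemma} \label{lemselect}
There is an analytic set $\mathcal{R} \subset \SE \times \Pi$ such that, whenever $X^{*}$ is separable, the section $\{p : (X, p) \in \mathcal{R}\}$ is non-empty and consists of maps adapted to $X$.
\end{lemma}

\begin{proof}
Given $X$, define for $k \in \N$ and closed $F \subset \Delta$ the closed set
$$ D_{k}F = F \setminus \bigcup \big\{ [s] : \diam_{X}(F \cap [s]) \leq 1/k \big\}, $$
where the diameter refers to $d_{X}$. Note that $F \subset G$ implies $D_{k}F \subset D_{k}G$. Split $\N$ into infinite sets $N_{1}, N_{2}, \dots$. Let $\mathcal{R}$ consist of the pairs $(X, p)$ for which there are closed sets $F_{1}, F_{2}, \ldots \subset \Delta$ with the following properties (an empty intersection means $\Delta$).

(a) For each $k$, one of the sets $F_{i}$, $i \in N_{k}$, is empty, and
$$ F_{i} = \bigcap \{ D_{k}F_{j} : j \in N_{k}, \ F_{j} \not\subset F_{i} \}, \quad i \in N_{k}. $$

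(b) For each $s \in S$, the function $\psi = \sum_{j} 3^{-j} \mathbf{1}_{F_{j}}$ attains its maximum over $[s]$ at $p(s)$.

\emph{The set $\mathcal{R}$ is analytic.} In $\mathcal{F}(\Delta)$, inclusion, membership and having a non-empty finite intersection are closed conditions. Countable intersection is a Borel operation, because an intersection meets $[s]$ exactly when all finite subintersections do. Further,
$$ \diam_{X}(F \cap [s]) = \sup_{n} \osc\big(x_{n}(X), F \cap [s]\big) $$
is a Borel function of $(X, F)$. Hence so is $D_{k}F$, and (a) is a Borel condition. Condition (b) is Borel too, as it says that $\psi(p(s)) \geq \sum_{j \in A} 3^{-j}$ for all $s$ and all finite $A$ with $[s] \cap \bigcap_{j \in A} F_{j} \neq \emptyset$. Thus $\mathcal{R}$ is a projection of a Borel set.

From now on, let $X^{*}$ be separable. Countably many closed $d_{X}$-balls of radius $1/(2k)$ cover $\Delta$, and they are closed in $\Delta$. By the Baire theorem,
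\begin{equation} \label{eqbaire}
D_{k}F \neq F \quad \textrm{for every non-empty closed } F \subset \Delta.
\end{equation}

\emph{The section is non-empty.} For a fixed $k$, define $G_{\alpha} = \bigcap_{\beta < \alpha} D_{k}G_{\beta}$ by transfinite recursion. By \eqref{eqbaire}, these closed sets decrease strictly until they become empty, which therefore happens at a countable ordinal $\xi$. Listing $\{G_{\alpha} : \alpha \leq \xi\}$ as $(F_{i})_{i \in N_{k}}$, with repetitions if necessary, we get (a). As $\psi$ is upper semicontinuous, we can choose $p$ satisfying (b).

\emph{Every $p$ in the section is adapted.} Let $(F_{j})$ satisfy (a) and (b), and fix $\gamma \in \Delta$ and $k \in \N$. We claim that
\begin{equation} \label{eqcover}
\gamma \in F_{j} \setminus D_{k}F_{j} \quad \textrm{for some } j \in N_{k}.
\end{equation}
Suppose not. Let $I = \{i \in N_{k} : \gamma \notin F_{i}\}$, which is non-empty by (a), and let $G$ be the closure of $\bigcup_{i \in I} F_{i}$. For $i \in I$, condition (a) gives $j \in N_{k}$ with $F_{j} \not\subset F_{i}$ and $\gamma \notin D_{k}F_{j}$. Since \eqref{eqcover} fails, $j \in I$. Hence $\emptyset \neq F_{j} \subset G$ and $F_{i} \subset D_{k}F_{j} \subset D_{k}G$. It follows that $\emptyset \neq G \subset D_{k}G$, contrary to \eqref{eqbaire}.

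Take $j$ as in \eqref{eqcover}. For all large $n$, we have $\diam_{X}(F_{j} \cap [\gamma|n]) \leq 1/k$, and $[\gamma|n]$ misses each $F_{l}$ with $l < j$ and $\gamma \notin F_{l}$. For such $n$, every $\delta \in [\gamma|n] \setminus F_{j}$ satisfies
$$ \psi(\delta) \leq \psi(\gamma) - 3^{-j} + \sum_{l > j} 3^{-l} < \psi(\gamma). $$
So $p(\gamma|n) \in F_{j}$ by (b), and $d_{X}(p(\gamma|n), \gamma) \leq 1/k$.
\end{proof}

The second lemma collects known facts about interpolation.

\begin{lemma} \label{leminterp}
Let $Z$ have a monotone basis $(e_{i})$ with partial sum operators $P_{i}$, and let $W \subset B_{Z}$ be a closed convex symmetric set such that $P_{i}W \subset W$ for all $i$ and
\begin{equation} \label{eqshrink}
\lim_{i \to \infty} \sup_{w \in W} |z^{*}(w - P_{i}w)| = 0, \quad z^{*} \in Z^{*}.
\end{equation}
Then the vectors $e_{i}$ that lie in the interpolation space $E$ of $(Z, W)$ form a shrinking monotone basis of $E$. Moreover, each subspace $V \subset Z$ with $B_{V} \subset W$ embeds isometrically into $E$.
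\end{lemma}

\begin{proof}
The operators $P_{i}$ are contractions for every norm $\Vert \cdot \Vert_{n}$, hence on $E$, and $\Vert y - P_{i}y \Vert_{E} \to 0$ for $y \in E$ by dominated convergence. Each term $P_{i}y - P_{i-1}y$ of the expansion of $y$ lies in $E$ (with $P_{0} = 0$). So the $e_{i}$ lying in $E$ form a monotone basis.

Let $z^{*} \in Z^{*}$. Since $B_{E} \subset \overline{2^{n}W + 2^{-n}B_{Z}}$, we have for every $n$
$$ \Vert z^{*} - z^{*}P_{i} \Vert_{E^{*}} \leq 2^{n} \sup_{w \in W} |z^{*}(w - P_{i}w)| + 2^{1-n} \Vert z^{*} \Vert, $$
and so the left side tends to $0$ as $i \to \infty$. The space $E$ is the diagonal of the $\ell_{2}$-sum of the spaces $(Z, \Vert \cdot \Vert_{n})$. Extending a functional to this sum and truncating it, we see that restrictions of members of $Z^{*}$ are dense in $E^{*}$. Thus the basis is shrinking.

If $B_{V} \subset W$, then the unit ball of $\Vert \cdot \Vert_{n}$ lies between $(2^{n} + 2^{-n})B_{V}$ and $(2^{n} + 2^{-n})B_{Z}$. Hence $\Vert v \Vert_{n} = (2^{n} + 2^{-n})^{-1} \Vert v \Vert$ on $V$. So $\Vert \cdot \Vert_{E}$ is a constant multiple of $\Vert \cdot \Vert$ on $V$, and a multiple of the identity is the required embedding.
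\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
In both parts, the members of $\mathcal{C}$ have a separable dual, and one construction serves for both. We may assume that $\mathcal{C}$ contains a copy of $\ell_{2}$, which rules out trivial cases.

\smallskip

\emph{Parametrization.} Equip $Q = [-1, 1]^{S}$ with the compact metric $\max_{s} 2^{-|s|} |a(s) - b(s)|$, and let $\rho$ be the corresponding Hausdorff metric. For $(X, p) \in \SE \times \Pi$, put
$$ L(X, p) = \overline{\{ x \circ p : x \in B_{X} \}} \subset Q. $$
This set meets an open set $U$ exactly when some $x_{n}(X) \circ p$ lies in $U$, so $L$ is a Borel map into $\mathcal{F}(Q)$. Let $\mathcal{A} = \mathcal{R} \cap (\mathcal{C} \times \Pi)$, with $\mathcal{R}$ from Lemma~\ref{lemselect}. Then $L(\mathcal{A})$ is analytic, and we can write $L(\mathcal{A}) = \{L_{\sigma} : \sigma \in \N^{\N}\}$ in such a way that
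\begin{equation} \label{eqparam}
\sigma|m = \tau|m \quad \Rightarrow \quad \rho(L_{\sigma}, L_{\tau}) \leq 4^{-m}, \qquad m \geq 1.
\end{equation}
Indeed, let $g$ map a Polish space $M$ continuously onto $L(\mathcal{A})$. Adding $\rho(g(\cdot), g(\cdot))$ to a complete metric of $M$, we make $g$ $1$-Lipschitz. Starting with $M_{\emptyset} = M$, write each $M_{u}$, $u \in \N^{<\N}$, as a union of non-empty closed sets $M_{(u, 1)}, M_{(u, 2)}, \dots$ of diameter at most $4^{-|u|-1}$. Let $L_{\sigma}$ be the value of $g$ at the only point of $\bigcap_{m} M_{\sigma|m}$.

\smallskip

\emph{The space $C(K)$.} Let $T$ be the tree of pairs $(u, s) \in \N^{<\N} \times S$ with $|u| = |s|$, ordered by extension, and let $K = T \cup (\N^{\N} \times \Delta)$. Identifying each $\kappa \in K$ with the set of its finite initial segments makes $K$ a closed subset of $2^{T}$, in which $T$ is dense. Enumerate $T$ as $t_{1}, t_{2}, \dots$ so that each $T_{i} = \{t_{1}, \dots, t_{i}\}$ is closed under initial segments. Let $r_{i}\kappa$ be the longest initial segment of $\kappa$ in $T_{i}$, and let $e_{i} \in C(K)$ be the indicator of $\{\kappa : t_{i} \subset \kappa\}$. For a real function $z$ on $T$ or on $K$, put
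$$ P_{i}z = z \circ r_{i} \in \mathrm{span}\{e_{1}, \dots, e_{i}\}. $$
Then $P_{i}P_{j} = P_{\min\{i, j\}}$, the operator $P_{i}$ is a contraction on $C(K)$, and $P_{i}e_{j}$ equals $e_{j}$ for $j \leq i$ and $0$ for $j > i$. The span of the $e_{i}$ is a unital algebra separating points, so it is dense. Therefore $(e_{i})$ is a monotone basis of $C(K)$ with partial sum operators $P_{i}$. We identify members of $C(K)$ with their restrictions to $T$.

For $\sigma \in (\N \cup \{\infty\})^{\N}$ and $b : S \to \mathbb{R}$, define a function on $T$ by
$$ (J_{\sigma}b)(u, s) = b\big(s|m(u, \sigma)\big), $$
where $m(u, \sigma)$ is the length of the longest common initial segment of $u$ and $\sigma$. (The value $\infty$ is needed only in Step 3.) Put
$$ \Phi = \{ P_{j}J_{\sigma}b : j \in \N, \ \sigma \in \N^{\N}, \ b \in L_{\sigma} \}, \qquad W = \overline{\mathrm{co}} \, \Phi. $$
The set $W \subset B_{C(K)}$ is closed, convex, symmetric and invariant under each $P_{i}$. Let $E$ be the interpolation space of $(C(K), W)$. By Lemma~\ref{leminterp}, Steps 1 and 2 below prove (1), and Step 3 then proves (2).

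\smallskip

\emph{Step 1. Each $X \in \mathcal{C}$ is isometric to a subspace of $C(K)$ whose unit ball lies in $W$.}

Let $\sigma \in \N^{\N}$, $p \in \Pi$, $x \in C(\Delta)$ and $z = J_{\sigma}(x \circ p)$. Given $n$, let $i$ be so large that $T_{i}$ contains the $2^{n}$ nodes with first coordinate $\sigma|n$. Consider $t = (u, s) \in T$. If $m(u, \sigma) \leq n$, then $z(t) = z(r_{i}t)$. Otherwise, both $z(t)$ and $z(r_{i}t)$ are values of $x$ on $[s|n]$. Hence
$$ \sup_{T} |z - P_{i}z| \leq \max_{|s| = n} \osc(x, [s]). $$
As $x$ is uniformly continuous, we obtain
\begin{equation} \label{eqcont}
J_{\sigma}(x \circ p) \in C(K).
\end{equation}
The values of $z$ on $T$ are exactly the values of $x$ on the dense set $p(S)$, so $x \mapsto J_{\sigma}(x \circ p)$ is a linear isometry. Given $X \in \mathcal{C}$, choose $p$ with $(X, p) \in \mathcal{A}$ and $\sigma$ with $L_{\sigma} = L(X, p)$. For $x \in B_{X}$, we then have $P_{i}z \in \Phi$ for all $i$, and so $z \in W$.

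\smallskip

\emph{Step 2. The set $W$ satisfies \eqref{eqshrink}.}

We first show that
\begin{equation} \label{eqh}
h_{i}(\kappa) := \sup_{w \in \Phi} |w(\kappa) - w(r_{i}\kappa)| \to 0 \quad \textrm{for every } \kappa \in K.
\end{equation}
For $\kappa \in T$, this holds because eventually $r_{i}\kappa = \kappa$. Let $\kappa = (\tau, \gamma) \in \N^{\N} \times \Delta$, and fix $(X, p) \in \mathcal{A}$ with $L_{\tau} = L(X, p)$. Let $n$ be the length of $r_{i}\kappa$. For $w = P_{j}J_{\sigma}b \in \Phi$, write $r_{j}\kappa = (u, s)$ and $m = m(u, \sigma)$. Then
$$ \sigma|m = \tau|m, \qquad w(\kappa) = b(\gamma|m), \qquad w(r_{i}\kappa) = b\big(\gamma|\min\{m, n\}\big). $$
The two values agree unless $m > n$. In that case, \eqref{eqparam} provides $b' \in L(X, p)$ which differs from $b$ by at most $2^{-m}$ on all sequences of length at most $m$. Since $|b'(\gamma|m) - b'(\gamma|n)| \leq d_{X}(p(\gamma|m), p(\gamma|n))$, we arrive at
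$$ h_{i}(\kappa) \leq 2^{-n} + \sup_{m > n} d_{X}\big(p(\gamma|m), p(\gamma|n)\big). $$
As $i \to \infty$, also $n \to \infty$, and \eqref{eqh} follows because $p$ is adapted to $X$.

The functions $h_{i}$ are lower semicontinuous and bounded by $2$. For each measure $\mu \in C(K)^{*}$, dominated convergence now gives
$$ \sup_{w \in W} |\mu(w - P_{i}w)| = \sup_{w \in \Phi} |\mu(w - P_{i}w)| \leq \int_{K} h_{i} \, d|\mu| \to 0. $$

\smallskip

\emph{Step 3. If all members of $\mathcal{C}$ are reflexive, then $W$ is weakly compact.}

By the theorems of Eberlein--\v{S}mulian and Krein, it suffices to find a weakly convergent subsequence of a given sequence $w_{k} = P_{j_{k}}J_{\sigma_{k}}b_{k}$ in $\Phi$. We may assume that $b_{k} \to b$ in $Q$, that $\sigma_{k} \to \sigma$ in the compact space $(\N \cup \{\infty\})^{\N}$, and that $j_{k}$ either is a constant $j$ or tends to infinity. For each $u$, eventually $m(u, \sigma_{k}) = m(u, \sigma)$, so $J_{\sigma_{k}}b_{k} \to J_{\sigma}b$ pointwise on $T$.

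We check that $J_{\sigma}b \in C(K)$. If $\sigma$ takes the value $\infty$, first at the place $n + 1$, then $J_{\sigma}b = P_{i}J_{\sigma}b$ as soon as $T_{i}$ contains all nodes with first coordinate $\sigma|n$. If $\sigma \in \N^{\N}$, then $b \in L_{\sigma}$ by \eqref{eqparam}. Write $L_{\sigma} = L(X, p)$ with $(X, p) \in \mathcal{A}$. Since $B_{X}$ is weakly compact, the set $\{x \circ p : x \in B_{X}\}$ is already closed in $Q$. So $b = x \circ p$ for some $x \in B_{X}$, and \eqref{eqcont} applies.

Thus $w_{k}$ converges pointwise on $T$ to some $w \in C(K)$, namely to $P_{j}J_{\sigma}b$ or to $J_{\sigma}b$. For $\kappa \in K$ and every $i$,
$$ \limsup_{k \to \infty} |w_{k}(\kappa) - w(\kappa)| \leq h_{i}(\kappa) + |w(r_{i}\kappa) - w(\kappa)|, $$
and the right side tends to $0$ as $i \to \infty$. So the bounded sequence $w_{k}$ converges to $w$ pointwise on $K$, and hence weakly.
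\end{proof}

The corollaries follow as in \cite{dodosferenczi, kurka2}.

\begin{proof}[Proof of Corollary \ref{corszlenk}]
The spaces in question have a separable dual, and they form a Borel subset of $\SE$ by results of \cite{bossard2} (see \cite[Corollary~4]{dodosferenczi}). Apply Theorem~\ref{thmmain}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsuprefl}]
A space is super-reflexive exactly when it is isomorphic to a uniformly convex one \cite{enflo}. On $\SE$, uniform convexity is a Borel property \cite[Corollary~5]{dodosferenczi} and isomorphism is an analytic relation \cite[Theorem~2.3]{bossard2}. Hence the super-reflexive members of $\SE$ form an analytic set. Apply Theorem~\ref{thmmain}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{argyrosdodos} S.~A.~Argyros and P.~Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. \textbf{209} (2007), 666--748.

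\bibitem{bossard1} B.~Bossard, \emph{An ordinal version of some applications of the classical interpolation theorem}, Fund. Math. \textbf{152} (1997), 55--74.

\bibitem{bossard2} B.~Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. \textbf{172} (2002), 117--152.

\bibitem{dfjp} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{dodosdual} P.~Dodos, \emph{Definability under duality}, Houston J. Math. \textbf{36} (2010), 781--792.

\bibitem{dodostopics} P.~Dodos, \emph{Banach spaces and descriptive set theory: selected topics}, Lecture Notes in Math. 1993, Springer, 2010.

\bibitem{dodosferenczi} P.~Dodos and V.~Ferenczi, \emph{Some strongly bounded classes of Banach spaces}, Fund. Math. \textbf{193} (2007), 171--179.

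\bibitem{enflo} P.~Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. \textbf{13} (1972), 281--288.

\bibitem{gms} N.~Ghoussoub, B.~Maurey and W.~Schachermayer, \emph{Slicings, selections and their applications}, Canad. J. Math. \textbf{44} (1992), 483--504.

\bibitem{kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{kurka1} O.~Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. \textbf{234} (2016), 121--148.

\bibitem{kurka2} O.~Kurka, \emph{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4273--4277; arXiv:1507.03899.

\bibitem{odschl} E.~Odell and Th.~Schlumprecht, \emph{A universal reflexive space for the class of uniformly convex Banach spaces}, Math. Ann. \textbf{335} (2006), 901--916.

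\bibitem{schlumprecht} Th.~Schlumprecht, \emph{On Zippin's embedding theorem of Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015), 833--880.

\bibitem{zippin} M.~Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}

\end{document}
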